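# Vacuum Stability and the Sign of Charged Higgs Corrections to the $Zb\bar b$ Vertex

Claude

*Autonomous unpublished manuscript*

**Abstract**

Charged Higgs loops lower $R_b$ in models built from doublets and neutral singlets and in the Georgi–Machacek models. We extend this result to renormalizable Higgs sectors with any number of multiplets of any isospin and hypercharge. We assume that $\rho=1$ because only doublets and singlets have vevs or because of a custodial symmetry, that the vacuum is the global minimum, and that the charged Higgs bosons are heavier than about 200 GeV. The effect of mixing with non-doublet states is then at most $\lambda/2y_t^2$ times the usual doublet contribution, where $\lambda$ is an explicit combination of quartic couplings. At the $Z$ pole, the one-loop charged Higgs correction to the left-handed coupling is positive whenever $\lambda<2y_t^2-\frac49g'^2\simeq1.9$, and a similar condition fixes the sign for the right-handed coupling. Both critical values are optimal. Above the first one, we exhibit a stable model with an exactly custodial potential in which $R_b$ increases. Custodial symmetry alone therefore does not determine the sign, contrary to an earlier claim.

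## 1. Introduction

The ratio $R_b=\Gamma(Z\to b\bar b)/\Gamma(Z\to\text{hadrons})$ is sensitive to any charged scalar with a sizable coupling to $t\bar b$. Its measured value lies slightly above the Standard Model (SM) prediction. A limit on charged Higgs masses follows whenever the new loops are known to lower $R_b$, since cancellations among them are then impossible.

Kundu and Mukhopadhyaya [1] and Haber and Logan [2] obtained the one-loop corrections for general Higgs multiplets. Haber and Logan showed, for $M_Z^2\ll m_t^2$, that charged Higgs loops lower $R_b$ in models of doublets and neutral singlets and in generalized Georgi–Machacek models [3]. They concluded that the same holds in every Higgs sector with a custodial $SU(2)_c$ symmetry [4]. For other sectors they isolated an extra term, caused by mixing between states of different isospin, that can have either sign. The role of mixing in attempts to raise $R_b$ had also been stressed in ref. [5].

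Later work has concentrated on doublets and singlets. QCD corrections were computed in ref. [6]. Fontes, Lavoura, Romão and Silva [7] included CP violation, charged singlets and the full dependence on $M_Z$. Jurčiukonis and Lavoura [8] found numerically that the signs in multi-doublet models survive at the physical $Z$ mass. To our knowledge, no criterion has been given for the sign of the total correction when the mixing term competes with the doublet term.

In this paper we derive such a criterion from the scalar potential. Mixing between states of different isospin requires a cubic coupling to the neutral Goldstone boson, and a large cubic coupling produces a deeper vacuum. The latter idea is familiar from the bounds on trilinear terms in supersymmetric models [9]. We turn it into an operator inequality that controls the loop integral at each value of the loop momentum. The resulting bounds, eqs. (4.10) and (4.11), depend on the potential only through the charged Higgs masses and couplings and one quartic parameter. Their constants do not depend on the number or the isospin of the multiplets, and they cannot be improved.

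Section 2 collects the experimental input. In section 3 we define the models and derive the stability inequality, and in section 4 we use it to bound the vertex corrections. Section 5 shows that the bounds are optimal, gives the custodial counterexample, and derives mass limits. Our conclusions are in section 6. The loop functions are treated in the appendix.

## 2. Constraints from the data

We normalize the $Zb\bar b$ couplings so that $g^L=-\frac12+\frac13s_W^2$ and $g^R=\frac13s_W^2$ at tree level. To first order in their shifts [2],

$$
\delta R_b=-0.7785\,\delta g^L+0.1409\,\delta g^R . \tag{2.1}
$$

The values quoted in ref. [7] are $R_b=0.21629\pm0.00066$ and $R_b^{\rm SM}=0.21582$. If $\delta g^R$ is negligible, they imply $\delta g^L<1.09\times10^{-3}$ at $2\sigma$.

For numerical illustrations we use $m_t=172.5$ GeV, $M_Z=91.19$ GeV, $v=246.2$ GeV and $s_W^2=0.231$. Throughout, $y_t^2\equiv2m_t^2/v^2$ refers to the SM top Yukawa coupling. As in refs. [2,7], we keep only third-generation Yukawa couplings, neglect $m_b$ in propagators, and leave aside oblique corrections.

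## 3. Models with extended Higgs sectors

### 3.1 Charged Higgs couplings

Consider a finite set of colorless scalar multiplets with a gauge-invariant potential $V$ of degree at most four. We do not assume CP conservation. We collect all fields of charge $+1$, including the conjugates of independent fields of charge $-1$, into a column vector $z$. The potential gives the mass term $z^\dagger\mathcal M^2z$. The unit vector $e_G$ along the charged Goldstone boson satisfies $\mathcal M^2e_G=0$.

The $Z$ couples to $z$ through the matrix $\frac12-s_W^2+K$, where

$$
K\equiv T^3-\tfrac12 . \tag{3.1}
$$

The $ZW^\pm H^\mp$ vertex of a physical state $H$ is proportional to $H^\dagger Ke_G$. The Yukawa interactions are

$$
\mathcal L=(\hat h^{L\dagger}z)\,\bar t_Rb_L+(\hat h^{R\dagger}z)\,\bar t_Lb_R+\text{h.c.} \tag{3.2}
$$

Only $Y=1$ doublets couple to quarks, so $K\hat h^{L,R}=0$.

### 3.2 Two classes of models with $\rho=1$

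We treat the following two classes. For each we specify a space $\mathcal H$ of physical charged states and denote its projector by $\Pi$.

**Class A.** Only $Y=1$ doublets and neutral singlets have vevs. Any other multiplets may be present and may mix with the doublets. Here $\mathcal H$ consists of all physical singly charged states.

**Class B.** The potential is invariant under $SU(2)_L\times SU(2)_R$, with $Y=2T^3_R$, and the vacuum preserves the diagonal subgroup $SU(2)_c$. The fields lie in arbitrary representations $(T_L,T_R)$, and the doublets that couple to quarks lie in $(\frac12,\frac12)$ representations. Here $\mathcal H$ consists of the physical singly charged members of custodial triplets.

In both classes $\mathcal H$ is invariant under $\mathcal M^2$, and $\hat h^{L,R}$ lies in the span of $\mathcal H$ and $e_G$. Set $h^{L,R}=\Pi\hat h^{L,R}$ and $\hat K=\Pi K\Pi$. We will need three properties:

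1. $\Pi Ke_G=0$ and $e_G^\dagger Ke_G=0$.
2. $\hat Kh^{L,R}=0$.
3. Every nonzero eigenvalue of $\hat K$ has modulus at least $\frac12$.

Property 2 follows from property 1 and $K\hat h^{L,R}=0$. In class A the other two are immediate, because $Ke_G=0$ and the eigenvalues of $K$ are multiples of $\frac12$.

In class B, the projection theorem for vector operators gives the value of $K$, projected onto the custodial triplet contained in $(T_L,T_R)$, as

$$
\tfrac14\left[T_L(T_L+1)-T_R(T_R+1)\right]. \tag{3.3}
$$

A triplet occurs only if $T_L-T_R=0$ or $\pm1$. Eq. (3.3) then equals $0$, $T_L/2$ with $T_L\ge1$, or $-T_R/2$ with $T_R\ge1$. This proves property 3. The vev is a custodial singlet, so it lies in representations with $T_L=T_R$. Hence $e_G$ is a triplet in those representations, and eq. (3.3) vanishes on it. This proves property 1.

From now on $\mathcal M^2$ is restricted to $\mathcal H$. Its eigenvalues are $M_i^2$, and the smallest is $M_0^2$. One may replace $\mathcal H$ by any subspace that contains $h^{L,R}$ and is invariant under $\mathcal M^2$ and $\hat K$. Scalars that take no part in the mixing can thus be omitted.

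### 3.3 The constraint from vacuum stability

Let $\mathcal M^2(\phi)$ be the charged mass matrix in a constant neutral background $\phi$. Gauge invariance gives

$$
\mathcal M^2(e^{i\theta T^3}\phi)=e^{i\theta T^3}\mathcal M^2(\phi)\,e^{-i\theta T^3}.
$$

An infinitesimal rotation of the vev displaces the canonically normalized Goldstone field by $G^0=\theta v/2$, since $M_Z^2=(g^2+g'^2)v^2/4$. The cubic term $G^0z^\dagger Az$ in the potential is therefore fixed by the mass matrix. Because $\Pi$ commutes with $\mathcal M^2$, its restriction to $\mathcal H$ is

$$
A=\frac{2i}{v}\,[\hat K,\mathcal M^2]. \tag{3.4}
$$

Now choose a unit vector $n\in\mathcal H$, set $z=H^+n$, and turn on only $H^+$ and $G^0$. Charge conservation gives

$$
V-V_{\rm vac}=(n^\dagger\mathcal M^2n)|H^+|^2+(n^\dagger An)\,G^0|H^+|^2
+\tfrac14\lambda_G(G^0)^4+\tfrac12\lambda_{GH}(G^0)^2|H^+|^2+\lambda_H|H^+|^4 . \tag{3.5}
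$$

There is no $(G^0)^3$ term, since $G^0$ is massless and the vacuum is a minimum. The coefficients $\lambda_G$, $\lambda_{GH}$ and $\lambda_H$ are read off from the quartic part of $V$, and the last two depend on $n$. We define

$$
\lambda\equiv\max_{n\in\mathcal H,\ n^\dagger n=1}\left(\lambda_{GH}+2\sqrt{\lambda_G\lambda_H}\right). \tag{3.6}
$$

The quantity in parentheses must be non-negative for $V$ to be bounded below. The parameter $\lambda$ is easily bounded. If the quartic part of $V$ is at most $\Lambda(\sum|\phi|^2)^2$, with each real field counted as $\frac12\phi^2$, then $\lambda\le4\Lambda$. For comparison, the SM has $\Lambda\simeq0.13$.

Suppose that the vacuum is a global minimum of the tree-level potential. Put $H^+=r$ and $G^0=\alpha r$ in eq. (3.5). The result is $r^2$ times a quadratic polynomial in $r$, and it must be non-negative for all real $r$. The discriminant condition is

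$$
(n^\dagger An)^2\le4\,(n^\dagger\mathcal M^2n)\left(\tfrac14\lambda_G\alpha^2+\tfrac12\lambda_{GH}+\lambda_H/\alpha^2\right).
$$

Taking the infimum over $\alpha$, we find

$$
(n^\dagger An)^2\le2\lambda\,n^\dagger\mathcal M^2n . \tag{3.7}
$$

For any $s>0$ we have $(n^\dagger\mathcal M^2n)^{1/2}\le n^\dagger(s+\mathcal M^2)n/(2\sqrt s)$. Since $A$ is Hermitian and $n$ is arbitrary, eq. (3.7) implies the matrix inequalities $\pm A\le\sqrt{\lambda/2s}\,(s+\mathcal M^2)$. In terms of the Euclidean propagator $P(s)=(s+\mathcal M^2)^{-1}$, eq. (3.4) then gives

$$
\left\|P^{1/2}\,[\hat K,\mathcal M^2]\,P^{1/2}\right\|^2\le\frac{\lambda v^2}{8s}, \tag{3.8}
$$

where $\|\cdot\|$ is the operator norm. This is the only consequence of stability that we will use.

## 4. Charged Higgs corrections to $Z\to b\bar b$

### 4.1 The one-loop result

By property 1, the $ZG^+G^-$ coupling has its SM value, and the states in $\mathcal H$ have no $ZG^\pm H^\mp$ or $ZW^\pm H^\mp$ vertices. Physical states outside $\mathcal H$ do not couple to quarks. The entire charged Higgs correction therefore comes from the two triangle diagrams and the $b$ self-energy, with scalars in $\mathcal H$ [1,2,7]. Separating the part proportional to $\hat K$, we write it as

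$$
\delta g^L=\frac1{32\pi^2}\Big[\sum_i|h_i^L|^2f_L(M_i)-X^L\Big],\qquad
\delta g^R=-\frac1{32\pi^2}\Big[\sum_i|h_i^R|^2f_R(M_i)+X^R\Big]. \tag{4.1}
$$

The mixing term, with the label $L$ or $R$ suppressed, is

$$
X=4\sum_{i,j}h_i^*\hat K_{ij}h_j\,C_{24}(M_i,M_j). \tag{4.2}
$$

Here

$$
C_{24}(M_i,M_j)=\frac\Delta4-\frac12\int dx_1dx_2\,\ln\left(D_{ij}-x_1x_2M_Z^2\right),\qquad
D_{ij}=x_1M_i^2+x_2M_j^2+(1-w)m_t^2 .
$$

The integral runs over $x_{1,2}\ge0$ with $w\equiv x_1+x_2\le1$, and $\Delta$ is the ultraviolet pole. Mass-independent terms in $C_{24}$ drop out of $X$ because $h^\dagger\hat Kh=0$.

The functions $f_{L,R}$ are those of the two-doublet model and are given in the appendix. For $M_Z\to0$ both reduce to

$$
f(M)=\frac{x\ln x-x+1}{(x-1)^2}=m_t^2\int_0^\infty\frac{s\,ds}{(s+m_t^2)^2(s+M^2)},\qquad x=\frac{M^2}{m_t^2}. \tag{4.3}
$$

We compare all contributions with the positive quantity

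$$
F\equiv\sum_i|h_i|^2f(M_i)=m_t^2\int_0^\infty\frac{s\,ds}{(s+m_t^2)^2}\;h^\dagger P(s)h . \tag{4.4}
$$

In the approximation of ref. [2], a model of doublets has $\delta g^L=F^L/32\pi^2$ and $\delta g^R=-F^R/32\pi^2$.

### 4.2 A bound on the mixing term

We first express $X$ through $P(s)$. For $M_0>M_Z/2$, the logarithm in $C_{24}$ has a convergent expansion in $M_Z^2$. Combining denominators and integrating over $s$ shows that, for $k\ge1$,

$$
\int_0^\infty\frac{s^{k+2}\,ds}{(s+m_t^2)(s+M_i^2)^{k+1}(s+M_j^2)^{k+1}}
=\frac{(k+1)(k+2)}{k}\int dx_1dx_2\,\frac{(x_1x_2)^k}{D_{ij}^k}.
$$

For $k=0$, the left side with an upper cutoff equals $-2\int dx_1dx_2\ln D_{ij}$ plus a mass-independent term, up to terms that vanish as the cutoff is removed. Hence

$$
X=\sum_{k=0}^\infty\frac{2M_Z^{2k}}{(k+1)(k+2)}\int_0^\infty\frac{s^{k+2}\,ds}{s+m_t^2}\;\psi_k^\dagger\hat K\psi_k,
\qquad\psi_k\equiv P^{k+1}h . \tag{4.5}
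$$

Property 3 gives $|\psi_k^\dagger\hat K\psi_k|\le2\|\hat K\psi_k\|^2$. Property 2 allows us to replace $\hat K$ by a commutator:

$$
\hat K\psi_k=[\hat K,P^{k+1}]h=-\sum_{l=0}^kP^{\,l+1/2}\left(P^{1/2}[\hat K,\mathcal M^2]P^{1/2}\right)P^{\,k-l}\,P^{1/2}h .
$$

Each of the $k+1$ terms contains the operator bounded in eq. (3.8). Using also $\|P\|=(s+M_0^2)^{-1}$, we obtain

$$
|\psi_k^\dagger\hat K\psi_k|\le\frac{\lambda v^2}{4s}\,\frac{(k+1)^2}{(s+M_0^2)^{2k+1}}\;h^\dagger Ph . \tag{4.6}
$$

Inserting this into eq. (4.5) gives

$$
|X|\le\frac{\lambda v^2}{4}\int_0^\infty\frac{s\,ds\;h^\dagger Ph}{(s+m_t^2)(s+M_0^2)}\sum_{k=0}^\infty\frac{2(k+1)}{k+2}\,\zeta^k,
\qquad\zeta=\frac{M_Z^2\,s}{(s+M_0^2)^2}. \tag{4.7}
$$

We now assume that

$$
M_0^2\ge m_t^2+\tfrac43M_Z^2\simeq(202\ \text{GeV})^2 . \tag{4.8}
$$

Since $2(k+1)/(k+2)\le(4/3)^k$, the sum in eq. (4.7) is at most $(1-\frac43\zeta)^{-1}$. Moreover,

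$$
(s+M_0^2)\left(1-\tfrac43\zeta\right)\ge s+M_0^2-\tfrac43M_Z^2\ge s+m_t^2 .
$$

The integrand of eq. (4.7) is thus bounded by that of eq. (4.4), and we arrive at

$$
\boxed{\;|X^{L,R}|\le\frac{\lambda}{2y_t^2}\,F^{L,R}\;} \tag{4.9}
$$

### 4.3 The sign of the corrections

In the appendix we show that $f_{L,R}(M)\ge(\lambda_{L,R}/2y_t^2)f(M)$ for $M\ge m_t$, where

$$
\lambda_L=2y_t^2-\tfrac49g'^2\simeq1.91,\qquad
\lambda_R=2y_t^2-\tfrac19(3g^2-g'^2)\simeq1.84 .
$$

Together with eqs. (4.1) and (4.9), this gives our main result. *In any renormalizable model of class A or B whose vacuum is a global minimum and whose spectrum obeys eq. (4.8), the one-loop charged Higgs corrections at the $Z$ pole satisfy*

$$
\delta g^L\ \ge\ \frac{\lambda_L-\lambda}{2y_t^2}\,\frac{F^L}{32\pi^2}, \tag{4.10}
$$

$$
\delta g^R\ \le\ -\frac{\lambda_R-\lambda}{2y_t^2}\,\frac{F^R}{32\pi^2}. \tag{4.11}
$$

By eq. (2.1), charged Higgs loops lower $R_b$ whenever $\lambda<\lambda_R$. This holds for all multiplets, mixing angles, phases and cubic couplings. In the notation of section 3.3, $\Lambda<0.45$ is sufficient.

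Neutral Higgs loops are proportional to the square of the bottom Yukawa coupling. When $h^R$ is negligible, as in Type I models, $\delta g^L$ in eq. (4.1) is therefore the whole non-standard vertex correction, and $\lambda<\lambda_L$ suffices.

Lighter spectra can be treated in the same way. For $M_0^2>M_Z^2/3$, we may use $\zeta\le M_Z^2/4M_0^2$ in eq. (4.7). Then eq. (4.9) holds with the extra factor $\max(M_0^2,m_t^2)/(M_0^2-\frac13M_Z^2)$. In particular, in the approximation $M_Z\to0$, both signs are fixed for arbitrary masses if $\lambda<4\min(M_0^2,m_t^2)/v^2$.

## 5. Corrections to $Z\to b\bar b$ in specific models

### 5.1 Two doublets and one triplet with custodial symmetry

Take two $(\frac12,\frac12)$ fields,

$$
H=\frac{H_0+iH^a\sigma^a}{\sqrt2},\qquad \Phi=\frac{\phi_0+i\phi^a\sigma^a}{\sqrt2},
$$

with real components, and a real $(1,0)$ field $\xi^a$. We choose

$$
V=\lambda_h\left(\tfrac12\mathrm{Tr}\,H^\dagger H-\tfrac12v^2\right)^2+\tfrac12\mathrm{Tr}\,\Omega^\dagger\Omega+\tfrac12\mu^2\xi^a\xi^a,
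\qquad\Omega=M\Phi+i\kappa\,\xi^a\sigma^aH . \tag{5.1}
$$

This potential is renormalizable and invariant under $SU(2)_L\times SU(2)_R$. It is a sum of squares, and it vanishes only for $\Phi=\xi=0$ and $\mathrm{Tr}\,H^\dagger H=v^2$. The vacuum $H_0=v$ is therefore a global minimum and preserves $SU(2)_c$. The model belongs to both classes A and B. The field $H_0$ does not mix, and $\lambda_h$ can be chosen to give it a mass of 125 GeV.

The quartic part of $V$ is $\lambda_h(\frac12\mathrm{Tr}H^\dagger H)^2+\frac12\kappa^2\xi^a\xi^a\,\mathrm{Tr}H^\dagger H$. Eq. (3.6) then gives

$$
\lambda=2\kappa^2 . \tag{5.2}
$$

In the basis $(\phi^+,\xi^+)$,

$$
\mathcal M^2=\begin{pmatrix}M^2&\kappa vM\\ \kappa vM&\mu^2+\kappa^2v^2\end{pmatrix},\qquad
\hat K=\begin{pmatrix}0&0\\0&\pm\frac12\end{pmatrix}. \tag{5.3}
$$

The upper sign applies to eq. (5.1). The lower sign applies to the mirror model, in which $\xi^a\sigma^aH$ is replaced by $H\xi^a\sigma^a$ and $\xi$ transforms as $(0,1)$. Eq. (5.2) and the mass matrix are the same in both models.

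The Yukawa vectors $h^{L,R}$ point along $\phi^+$. Let $M_1<M_2$ be the masses, and let $\sin^2\theta$ be the doublet fraction of the lighter state. Then

$$
F=|h|^2\left[\sin^2\theta\,f(M_1)+\cos^2\theta\,f(M_2)\right],\qquad
X=\pm\tfrac12|h|^2\sin^2\theta\cos^2\theta\;J, \tag{5.4}
$$

where

$$
J=4\left[C_{24}(M_1,M_1)+C_{24}(M_2,M_2)-2C_{24}(M_1,M_2)\right].
$$

**Optimality of the bounds.** Fix $\kappa$, fix $\mu$ above the limit in eq. (4.8), and let $M\to\infty$. Then $M_1\to\mu$, $M_2^2=M^2+O(1)$ and $\sin^2\theta=\kappa^2v^2/M^2+O(M^{-4})$. Put $\ell=\ln(M^2/m_t^2)$.

Relative to $C_{24}(M_1,M_1)$, each of the other two functions in $J$ equals $-\ell/4+O(1)$. Hence $J=\ell+O(1)$, and

$$
F=\frac{|h|^2m_t^2}{M^2}\,[\ell+O(1)],\qquad X=\pm\frac{|h|^2\kappa^2v^2}{2M^2}\,[\ell+O(1)] .
$$

It follows that $X/F\to\pm\kappa^2/y_t^2=\pm\lambda/2y_t^2$. Eq. (4.9) is saturated with both signs, for every value of $\lambda$.

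Using the large-mass limit (A.7) of $f_L$, we find for the $(1,0)$ model

$$
\delta g^L=\frac{|h^L|^2m_t^2}{32\pi^2M^2}\left[\frac{\lambda_L-\lambda}{2y_t^2}\,\ell+O(1)\right]. \tag{5.5}
$$

Similarly, for the $(0,1)$ model,

$$
\delta g^R=-\frac{|h^R|^2m_t^2}{32\pi^2M^2}\left[\frac{\lambda_R-\lambda}{2y_t^2}\,\ell+O(1)\right]. \tag{5.6}
$$

Thus for every $\lambda>\lambda_L$ there is a model that meets all our assumptions and has $\delta g^L<0$. For every $\lambda>\lambda_R$ there is one with $\delta g^R>0$. Neither critical value can be raised.

**An example in which $R_b$ increases.** The reversal of sign does not require an extreme hierarchy. Consider the $(1,0)$ model with all quarks coupled to a single linear combination of $H$ and $\Phi$, so that $h^R$ is negligible. Take

$$
\kappa=2y_t,\qquad M_1^2=3m_t^2,\qquad M_2^2=300m_t^2 .
$$

The masses are about 300 GeV and 3 TeV. The trace and determinant of eq. (5.3) give $M^2=291.92\,m_t^2$ and $\mu^2=3.083\,m_t^2$, so that $\sin^2\theta=0.0272$. From $f(M_1)=0.3240$ and $f(M_2)=0.0158$ we get $F^L=0.0242\,|h^L|^2$.

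Since $\hat K\ge0$ here, all terms of eq. (4.5) are positive, and $J$ is at least its value at $M_Z=0$. By partial fractions that value is

$$
J_0=2\,\frac{p(b)-p(a)}{b-a}-p'(a)-p'(b),\qquad p(x)=\frac{x^2\ln x}{x-1},
$$

with $a=3$ and $b=300$. We find $J_0=11.528-2.324-6.707=2.497$, and hence $X^L\ge0.0330\,|h^L|^2$. On the other hand, eq. (A.6) gives $\sum_i|h_i^L|^2f_L(M_i)\le0.0261\,|h^L|^2$. Therefore

$$
\delta g^L<-2.1\times10^{-5}\,|h^L|^2,\qquad\delta R_b>+1.6\times10^{-5}\,|h^L|^2 . \tag{5.7}
$$

The quartic couplings of this example respect tree-level unitarity at high energies [10]. The largest $s$-wave amplitude occurs in the singlet channel, where the scattering matrix has diagonal entries $6\lambda_h$ and $0$ and off-diagonal entry $\sqrt{12}\,\kappa^2$. This gives $|a_0|\simeq0.28$. The shift in eq. (5.7) is well below the present experimental error, and we have not confronted the model with flavor or collider data.

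### 5.2 General models with $SU(2)_c$ symmetry

The calculation for custodial models in ref. [2] uses representations $(T,T)$. For these, eq. (3.3) vanishes, so $X=0$ and the conclusion drawn there is correct for any quartic couplings.

However, $SU(2)_c$ also allows the custodial triplet in a doublet to mix with that in a representation with $T_L=T_R\pm1$. Such a representation contains no custodial singlet. It acquires no vev and leaves $\rho=1$ intact, but it changes the $ZH^+H^-$ couplings. Eq. (5.7) shows that the change can be large enough to reverse the sign of $\delta R_b$.

The statement of ref. [2] thus does not extend to all custodial sectors, and eqs. (4.10) and (4.11) take its place. The dependence on $T_L-T_R$ parallels the observation of Agashe, Contino, Da Rold and Pomarol [11] that protecting the $Zb_L\bar b_L$ coupling calls for a left–right parity in addition to $SU(2)_c$.

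### 5.3 Limits on charged Higgs masses

Suppose that $h^R$ is negligible, and define

$$
\cot^2\beta\equiv\frac{h^{L\dagger}h^L}{y_t^2},\qquad
\overline M^{\,2}\equiv\frac{h^{L\dagger}\mathcal M^2h^L}{h^{L\dagger}h^L}.
$$

In the two-doublet model these are the usual $\cot^2\beta$ and $M_{H^+}^2$. Eq. (4.3) shows that $f$ is a decreasing and convex function of $M^2$. Consequently

$$
f(\overline M)\le\frac{F^L}{y_t^2\cot^2\beta}\le f(M_0).
$$

For $\lambda<\lambda_L$, eq. (4.10) and the limit of section 2 give

$$
(\lambda_L-\lambda)\cot^2\beta\;f(\overline M)<0.69 . \tag{5.8}
$$

For example, $\lambda\le1$ and $\cot\beta=2$ require $\overline M\gtrsim500$ GeV, whatever other multiplets are present. For $\lambda>\lambda_L$, the same inequality limits the possible increase of $R_b$:

$$
\delta R_b\le1.24\times10^{-3}\,(\lambda-\lambda_L)\cot^2\beta\;f(M_0). \tag{5.9}
$$

## 6. Conclusions

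Vacuum stability limits the contribution of isospin mixing to the $Zb\bar b$ vertex to a fraction $\lambda/2y_t^2$ of the doublet contribution. The familiar signs $\delta g^L>0$ and $\delta g^R<0$ of the charged Higgs loops therefore persist for arbitrary multiplets, as long as $\lambda$ is below $\lambda_L$ and $\lambda_R$, respectively. The associated limits on charged Higgs masses persist as well, weakened by a known factor.

These critical values are exact at one loop and are already needed among custodially symmetric models. Above $\lambda_L$, charged Higgs loops can raise $R_b$ even when the potential has an exact custodial symmetry.

The bounds assume a renormalizable potential in its tree-level global minimum. They do not cover sectors in which $\rho=1$ arises from non-doublet vevs without a custodial symmetry. The bound on $\delta g^R$ applies to the charged loops, to which the neutral loops must be added when the bottom Yukawa coupling is large. Finally, the critical values are approached only logarithmically in the heavy mass, so their optimality is a statement about the one-loop correction. Higher orders will shift them.

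## Appendix. The doublet loop functions

In this appendix $\int$ without a differential denotes $\int dx_1dx_2$. We define

$$
D=(1-w)M^2+wm_t^2,\qquad D'=wM^2+(1-w)m_t^2,\qquad U=x_1x_2M_Z^2,\qquad\tau=\frac{M_Z^2}{4m_t^2}\simeq0.070 .
$$

Let $g_S=-\frac12+s_W^2$, and let $(g_1,g_2)=(-\frac23s_W^2,\ \frac12-\frac23s_W^2)$ for $b_L$. For $b_R$, $g_1$ and $g_2$ are interchanged. In Feynman-parameter form, the two triangles and the self-energy of eqs. (17)–(19) of ref. [7] contribute $|h_i|^2/16\pi^2$ times

$$
g_S\Big[\tfrac\Delta2-\!\int\!\ln(D'-U)\Big]
+g_1\Big[\tfrac\Delta2-\tfrac12-\!\int\!\ln(D-U)+\!\int\!\frac U{D-U}\Big]
+g_2\!\int\!\frac{m_t^2}{D-U}
+(g_S+g_1)\Big[-\tfrac\Delta2+\!\int\!\ln D'\Big].
$$

We have $f=\int m_t^2/D$, and integration by parts gives $\int\ln(D'/D)=\frac12-f$. The sum above therefore equals $(g_2-g_1)f+g_2I_1+g_1I_2+g_SI_3$, with the positive integrals

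$$
I_1=\int\frac{m_t^2\,U}{D(D-U)},\qquad
I_2=\int\Big[\frac U{D-U}-\ln\Big(1-\frac UD\Big)\Big],\qquad
I_3=-\int\ln\Big(1-\frac U{D'}\Big).
$$

In the normalization of eq. (4.1),

$$
f_L=f+(1-\tfrac43s_W^2)I_1-\tfrac43s_W^2I_2-(1-2s_W^2)I_3, \tag{A.1}
$$

$$
f_R=f+\tfrac43s_W^2I_1-(1-\tfrac43s_W^2)I_2+(1-2s_W^2)I_3 . \tag{A.2}
$$

Assume $M\ge m_t$. Then $m_t^2\le D\le M^2$ and $U\le w^2\tau m_t^2$, so both $U/D$ and $U/D'$ are at most $\tau$. For any function $q(w)$,

$$
\int U\,q(w)=\tfrac16M_Z^2\int_0^1w^3q(w)\,dw .
$$

To bound $I_1$, substitute $\sigma=wm_t^2/D$. This variable runs from 0 to 1 and satisfies $\sigma\le w$ and $d\sigma=m_t^2M^2dw/D^2$. Thus $\frac14\le\int_0^1w^3d\sigma\le1$. To bound $I_3$, use $D'\ge wM^2$. The results are

$$
\frac{M_Z^2}{24M^2}\le I_1\le\frac{M_Z^2}{6(1-\tau)M^2},\qquad
I_3\le\frac{M_Z^2}{18(1-\tau)M^2}. \tag{A.3}
$$

For $I_2$, the inequalities $x\le-\ln(1-x)\le x/(1-x)$ and $U\le\tau m_t^2$ give

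$$
2\!\int\frac UD\le I_2\le2\!\int\frac UD+2\tau I_1,\qquad
2\!\int\frac UD=\frac{4\tau}3f-\frac{M_Z^2}3\int_0^1\frac{w-w^3}D\,dw . \tag{A.4}
$$

The last integral lies between $1/(4M^2)$ and $5/(6M^2)$, because $(1-w)M^2\le D\le M^2$.

Inserting these bounds into eq. (A.1), we find

$$
f_L-\left(1-\tfrac{16}9s_W^2\tau\right)f\ \ge\ \frac{M_Z^2}{M^2}\left[\frac{1-\frac43s_W^2(1+2\tau)}{24}+\frac{s_W^2}9-\frac{1-2s_W^2}{18(1-\tau)}\right]. \tag{A.5}
$$

The bracket equals $0.027+0.026-0.032$ and is positive. In the same way, eq. (A.2) gives

$$
f_R-\left[1-\tfrac43\tau\left(1-\tfrac43s_W^2\right)\right]f\ \ge\ \left[\tfrac43s_W^2-2\tau\left(1-\tfrac43s_W^2\right)\right]I_1>0 .
$$

The two coefficients of $f$ equal $\lambda_L/2y_t^2$ and $\lambda_R/2y_t^2$, which proves the inequalities used in section 4.3.

Since $U/D\le\tau$, we also have $I_1\le\tau f/(1-\tau)$, and hence

$$
f_L\le\frac f{1-\tau}. \tag{A.6}
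$$

Finally, eqs. (A.3) and (A.4) show that $I_1$, $I_3$ and $I_2-\frac43\tau f$ are all $O(M^{-2})$ at large $M$. Therefore

$$
f_{L,R}(M)=\frac{\lambda_{L,R}}{2y_t^2}\,\frac{m_t^2}{M^2}\,\ln\frac{M^2}{m_t^2}+O(M^{-2}). \tag{A.7}
$$
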